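\documentclass[prx,onecolumn,english,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{Embedding Quantum Error-Correcting Codes within a Sublogarithmic Factor of Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The cost of running a quantum error-correcting code depends on where its qubits and checks are placed. He and Brun recently proposed a three-stage heuristic for this task and scored its layouts by footprint, communication, and congestion. We give a randomized polynomial-time pipeline with the same stages and a guarantee for every input. For any Tanner graph with $n$ vertices and any fixed dimension $d\ge2$, the layout fits in the smallest cube with at least $n$ sites. Its expected communication overhead and total cost are within a factor $O((\log n\log\log n)^{(d+1)/(2d)})$ of optimal. The exponent is $3/4$ in the plane and $2/3$ in three dimensions. This improves the best ratio known to us for the underlying $d$-dimensional arrangement problem, the $O(\log n)$ bound of Rotter and Vygen (2013). We also show that spectral embedding followed by minimum-displacement assignment, with random tie-breaking, loses a factor $\Omega(n^{1/4})$ in the plane on rectangular toric codes. The main new ingredient is a continuous embedding in which clusters of vertices diffuse in directions chosen to cancel fluctuations of the density. All results are analytical and asymptotic.
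\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Every data-check interaction of a quantum code has to be carried across a device, once in each round of syndrome extraction. Codes whose checks are local in the plane make this cheap, but their parameters are limited~\cite{BPT}. Quantum low-density parity-check (qLDPC) codes, such as the bivariate bicycle codes~\cite{BB}, use longer connections to obtain better parameters. The length of those connections depends on the layout. Given a code, we would like to construct a layout that is provably close to the best one.

Existing tools for general codes are heuristic. Hardware-Aware Layout (HAL) places and routes codes on multilayer superconducting chips~\cite{HAL}, and Bhardwaj \emph{et al.} reduce the total Manhattan length between modules by annealing and spectral placement~\cite{Mitten}. Our starting point is the work of He and Brun~\cite{HB}. They compute a continuous embedding of the Tanner graph, assign its vertices to lattice sites with the Hungarian algorithm, and route edges along shortest paths. They also define a hardware-independent cost model. Their placements lower HAL's cost in almost all of their tests, but they come with no bound relative to the optimum.

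Minimizing the communication term of this cost is the classical \emph{$d$-dimensional arrangement problem}. Hansen gave an $O(\log^2n)$ approximation for graphs with $n$ vertices~\cite{Hansen}. Later algorithms order the vertices and lay them along a space-filling curve~\cite{ENRS,CMM}, and Ref.~\cite{CMM} claimed the ratio $O(\sqrt{\log n})$. Rotter and Vygen showed that the reduction to an ordering problem can itself lose a factor $\Theta(\log n)$, which invalidates that claim, and they established the ratio $O(\log n)$~\cite{RV}. Reference~\cite{GS} reviews this history. The ratio $O(\sqrt{\log n})$ has just been reached for $d=1$~\cite{JQ}, but we know of no improvement on $O(\log n)$ for any $d\ge2$.

Here we obtain, for every fixed $d\ge2$, the ratio $O(\alpha)$ with
\begin{equation}
\alpha=(\log n\,\log\log n)^{\frac12+\frac1{2d}} .
\label{eq:alpha}
\end{equation}
The guarantee covers the communication overhead and the total cost of Ref.~\cite{HB}, in both rectilinear and octilinear geometry. The footprint of the same layout is optimal up to a factor $1+o(1)$.

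Our pipeline does not pass through an ordering. It starts with all vertices at one point of a torus and lets them diffuse, first in large clusters and then in smaller ones. Every step has mean zero, so the contributions of the $O(\log n)$ scales to the length of an edge add in quadrature. The difficulty is to keep the vertices from piling up. We choose the directions of the clusters so that their currents nearly cancel, and we remove the remaining current with a smooth counterflow. The error that survives is then quadratic in the remaining current.

Several ingredients come from earlier work. The relaxation is the $\ell_2^2$ spreading metric of Refs.~\cite{CHKR,FL,CMM}. Our clusters rest on a theorem of Chang, Naor, and Ren~\cite{CNR}, which refines that of Arora, Rao, and Vazirani~\cite{ARV}. They resemble orthogonal separators~\cite{ChMM}, and we sum over scales as in measured descent~\cite{KLMN}. Random projections~\cite{Vempala} and diffusion~\cite{RPAV} have both been used for VLSI layout. The directions come from the Beck--Fiala theorem~\cite{BF}, and random walks that preserve linear constraints are standard in discrepancy theory~\cite{Bansal,LM}. Correcting a density by a flow goes back to Moser~\cite{Moser}, and moving points to equalize low-degree moments is familiar from spherical designs~\cite{BRV}. The final matching adapts an argument of Laczkovich~\cite{Lacz}. Our contribution is the balanced diffusion and its analysis.

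Section~\ref{sec:cont} constructs the continuous embedding, and Sec.~\ref{sec:disc} turns it into a routed layout. Section~\ref{sec:results} derives the guarantees and compares them with baselines. Section~\ref{sec:concl} lists open questions. The longer proofs are in the appendices.

\section{Code Embedding}
\label{sec:cont}

\subsection{General Embedding Strategy}
\label{sec:strategy}

Let $G_T=(V_T,E_T)$ be a Tanner graph with $n=|V_T|$ data and check vertices. We make no assumption on its structure. An \emph{assignment} is an injective map $\tilde p:V_T\to\Z^d$, and its total grid distance is
\begin{equation}
W(\tilde p)=\sum_{(x,y)\in E_T}d_{\rm grid}(\tilde p(x),\tilde p(y)).
\end{equation}
Here $d_{\rm grid}$ is the Manhattan distance in rectilinear geometry and the Chebyshev distance in octilinear geometry. These differ by at most a factor $d$, so it suffices to treat the first. We write $W^*$ for the minimum of $W$ over all assignments.

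Throughout, $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. We set $L=\lceil\log_2n\rceil$ and $\ell=\lceil n^{1/d}\rceil$. We may assume that $n$ exceeds any given constant, since for bounded $n$ every assignment into $\{1,\dots,\ell\}^d$ is within a constant factor of optimal.

A metric $\rho$ on $V_T$ has \emph{negative type} if $\rho(x,y)=\|\mathbf w_x-\mathbf w_y\|_2^2$ for some vectors $\mathbf w_x$. We minimize $\sum_{(x,y)\in E_T}\rho(x,y)$ over such metrics, subject to $\rho(x,y)\ge1$ for $x\ne y$ and
\begin{equation}
\sum_{y\in S}\rho(x,y)\ge\tfrac16|S|^{1+1/d}
\qquad\text{for all }S\subset V_T,\ x\notin S.
\label{eq:spread}
\end{equation}
This semidefinite program is solvable in polynomial time, because a violated constraint can be found by sorting the distances from each $x$.

The Manhattan metric of any assignment is feasible. It has negative type, as all $\ell_1$ metrics do. If the $k$th nearest vertex to $x$ is at distance $t$, then $k\le(2t+1)^d\le(3t)^d$, and summing $t\ge k^{1/d}/3$ over $k$ gives Eq.~\eqref{eq:spread}. The optimal $\rho$ therefore satisfies
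\begin{equation}
\sum_{(x,y)\in E_T}\rho(x,y)\le W^*.
\label{eq:relax}
\end{equation}
Let $B(x,r)$ be the closed ball of $\rho$. Taking $S=B(x,r)\setminus\{x\}$ in Eq.~\eqref{eq:spread} gives
\begin{equation}
|B(x,r)|\le(7r)^d\qquad(r\ge1).
\label{eq:growth}
\end{equation}
From here on the pipeline uses only $\rho$.

\subsection{Soft clusters}

A \emph{cluster system} is a partition of $V_T$ into clusters, together with weights $\psi:V_T\to[0,2]$. Each cluster will receive a sign, and vertex $x$ will move by an amount proportional to $\sigma_x\psi(x)$, where $\sigma_x$ is the sign of its cluster. Whatever the signs are, $|\sigma_x\psi(x)-\sigma_y\psi(y)|$ is at most
\begin{equation}
D_\psi(x,y)=
\begin{cases}
|\psi(x)-\psi(y)|,&x,y\text{ in the same cluster},\\
\psi(x)+\psi(y),&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:clusters}
In expected polynomial time one can sample a list $\mathcal C_r$ of $n$ cluster systems for each power of two $r\in[1,\ell]$, with the following properties.
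\begin{enumerate}
\item[(a)] Every cluster in $\mathcal C_r$ has at most $8(7r)^d$ vertices.
\item[(b)] For every $x$, the average of $\psi(x)^2$ over $\mathcal C_r$ equals $1$.
\item[(c)] For all $x,y$, the average $Q_r(x,y)$ of $D_\psi(x,y)^2$ over $\mathcal C_r$ satisfies
$\E\sum_r r^2Q_r(x,y)\le CL\,\rho(x,y)^2$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:clusters}.

\subsection{Continuous embedding by balanced diffusion}
\label{sec:diffusion}

A \emph{configuration} is a map $p:V_T\to\R^d$. We measure its density on the unit torus $\R^d/\Z^d$ by
\[
\mu=\frac1n\sum_x\delta_{p(x)},\qquad u=\mu-1,
\]
and write $\ip fg$ for the integral of $g$ against a function or signed measure $f$.

Let $\cT_N$ be the space of real trigonometric polynomials with frequencies in $[-N,N]^d$. Let $P_N$ be the de la Vall\'ee Poussin low-pass filter (Appendix~\ref{app:prelim}). It is convolution with an even kernel $K_N\in\cT_{2N}$ with $\|K_N\|_1\le3^d$, and it acts as the identity on $\cT_N$. For $f$ of mean zero we also use the seminorm
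\begin{equation}
\err_N(f)=\sup\{\ip fg:\ g\in\cT_N,\ \|\nabla g\|_1\le N\}.
\end{equation}
Informally, $\err_N(u)/N$ is the distance that the vertices must move to make the density uniform at frequencies up to $N$. With $\tau=3^{-d}/2$, we call a configuration
\begin{align*}
&N\text{-\emph{regular}} &&\text{if }\|P_{4N}u\|_\infty\le\tau,\\
&N\text{-\emph{balanced}} &&\text{if }\|P_{4N}u\|_\infty\le\tau/2\ \text{ and }\ \err_{N/2}(u)\le1/L.
\end{align*}

The next two lemmas provide the signs and the counterflow. Both are proved in Appendix~\ref{app:prelim}.

\begin{lemma}
\label{lem:signs}
There is a constant $C_1\ge1$ with the following property. For any configuration and any system in $\mathcal C_r$, one can compute signs for the clusters such that the current $\omega=\frac1n\sum_x\sigma_x\psi(x)\delta_{p(x)}$ satisfies $\|P_{32N}\omega\|_\infty\le C_1(rN)^d/n$.
\end{lemma}

\begin{lemma}
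\label{lem:solve}
Let the configuration be $N$-regular. For every signed measure $f$ one can compute $v\in\cT_{2N}$, depending linearly on $f$, such that $\|v\|_\infty\le2\|P_Nf\|_\infty$ and $\int vg\,d\mu=\ip fg$ for all $g\in\cT_N$.
\end{lemma}

Fix a large integer $C_0$ and a small constant $c_0>0$, and set
\begin{equation}
\lambda=C_0\lceil\log_2L\rceil,\qquad
\eps=\frac{c_0}{\sqrt{\lambda L}},\qquad
\theta=n^{-3},\qquad T=\lambda/\theta^2 .
\label{eq:params}
\end{equation}
Let $R$ be the largest power of two with $C_1R^d\le\eps n$. The embedding starts from $p\equiv0$ and runs phases $N=2,4,8,\dots,R$. Phase $N$ repeats the following step $T$ times.
\begin{enumerate}
\item Draw a coordinate $i\in\{1,\dots,d\}$ and a system from $\mathcal C_{R/N}$, uniformly and independently.
\item Compute signs by Lemma~\ref{lem:signs}, and reverse all of them together with probability $1/2$. The current satisfies $\|P_{32N}\omega\|_\infty\le\eps$.
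\item Compute the counterflow $v$ by Lemma~\ref{lem:solve} with $f=\omega$. In phase $N=2$, take $v=0$.
\item Move every vertex by
\begin{equation}
p(x)\leftarrow p(x)+\frac\theta N\,a_x\,e_i,
\qquad a_x=\sigma_x\psi(x)-v(p(x)).
\label{eq:step}
\end{equation}
\end{enumerate}
Since $P_N\omega=P_NP_{32N}\omega$, Lemma~\ref{lem:solve} and Bernstein's inequality give
\begin{equation}
\|v\|_\infty\le C\eps,\qquad \|\nabla v\|_\infty\le CN\eps .
\label{eq:v}
\end{equation}
The phase ends with a small deterministic \emph{repair} of the low frequencies. It aborts if the density fluctuates too much, in which case we restart from $p\equiv0$. Appendix~\ref{app:phase} specifies the abort test and the repair, and proves the central estimate.

\begin{lemma}
\label{lem:phase}
Suppose that $N=2$, or that $N\ge4$ and phase $N$ starts from an $N$-balanced configuration. Then the phase aborts with probability at most $1/n$. For $N\ge4$, every step that it takes starts from an $N$-regular configuration. If it does not abort, it ends in a $2N$-balanced configuration, and its repair stretches distances by a factor at most $1+C/L$ for $N\ge4$ and at most $C$ for $N=2$.
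\end{lemma}

There are at most $L$ phases, so a run succeeds with probability at least $1/2$. We can now bound the distances that it produces.

\begin{lemma}
\label{lem:stretch}
The final configuration is $2R$-balanced, and $\E\|p(x)-p(y)\|_2^2\le C\lambda LR^{-2}\rho(x,y)^2$ for all $x,y$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:phase} by induction. For the second, fix the lists and consider one run. Let $Y=\|p(x)-p(y)\|_2^2$, and set $Y=0$ after an abort. Reversing the signs reverses $\omega$ and $v$, so $a_x-a_y$ has conditional mean zero. By Eq.~\eqref{eq:v}, $(a_x-a_y)^2\le2D_\psi(x,y)^2+CN^2\eps^2Y$. The value $Y'$ after one step therefore satisfies
\[
\E[Y'\mid\text{past}]\le(1+C\theta^2\eps^2)\,Y+2\theta^2N^{-2}Q_{R/N}(x,y).
\]
The product of the multiplicative factors over all steps is at most $\exp(CL\lambda\eps^2)\le C$. The repairs contribute a further factor $C(1+C/L)^{2L}\le C$. At the end of the run,
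\[
\E Y\le C\lambda\sum_NN^{-2}Q_{R/N}(x,y)\le C\lambda R^{-2}\sum_rr^2Q_r(x,y).
\]
Conditioning on success at most doubles this bound. Averaging over the lists with Lemma~\ref{lem:clusters}(c) completes the proof.
\end{proof}

\section{Discrete Embedding}
\label{sec:disc}

\subsection{Scale selection}

Because the final density is nearly uniform, no sweep over scales is needed. We take $s=\ell$, so that the scaled positions $\ell p(x)$ lie on a torus with $\ell^d\ge n$ integer sites. In lattice units, the resolution of the last phase is
\begin{equation}
\ell/R\le C\eps^{-1/d}\le C(\lambda L)^{1/(2d)} .
\label{eq:res}
\end{equation}

\subsection{Grid Assignment}
\label{sec:assign}

The next lemma holds even when there are no spare sites.

\begin{lemma}
\label{lem:match}
For a $2R$-balanced configuration, the vertices can be matched to distinct sites of $(\Z/\ell\Z)^d$ so that each $x$ receives a site within distance $C\ell/R$ of $\ell p(x)$ on the torus.
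\end{lemma}

\begin{proof}
We work on the unit torus, where the sites have spacing $1/\ell$. Let $\chi$ be the uniform probability density on the centered cube of side $1/R$, and let $\nu=\chi*\mu$. By Eq.~\eqref{eq:cube}, $\nu$ has density at most $C$. For smooth $g$, the bound $\err_R(u)\le1$ and Jackson's inequality~\eqref{eq:BJ} give
\[
\ip{\nu-1}{g}=\ip{u}{\chi*P_{R/2}g}+\ip{\nu-1}{g-P_{R/2}g}\le\frac{C_2}{R}\|\nabla g\|_1
\]
for a constant $C_2$. Tile the torus by cubes of side $k/R$, where $k\ge\max\{1,2dC_2\}$ is a constant power of two. Let $U$ be a union of tiles, and let $U^+$ consist of $U$ and all tiles that share a face with it. Every boundary face of $U$ belongs to a tile of $U^+\setminus U$, so the perimeter of $U$ is at most $(2dR/k)\operatorname{vol}(U^+\setminus U)$. Applying the last display to mollifications of the indicator of $U$ yields $\nu(U)\le\operatorname{vol}(U^+)$.

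Given $S\subset V_T$, let $U$ be the union of the tiles that meet a cube of side $1/R$ centered at some $p(x)$ with $x\in S$. Then $|S|/n\le\nu(U)\le\operatorname{vol}(U^+)$. The cells of side $1/\ell$ centered at the sites have volume at most $1/n$, so at least $|S|$ of them meet $U^+$. Each of the corresponding sites is within $C/R$ of some $p(x)$ with $x\in S$. Hall's theorem gives the matching.
\end{proof}

The Hungarian algorithm finds this matching if allowed pairs have cost zero and all other pairs have cost one. We then remove the periodic boundary by the standard folding of each coordinate $j\in\{0,\dots,\ell-1\}$,
\begin{equation}
j\mapsto 2j+1\quad(j<\ell/2),\qquad j\mapsto2(\ell-j)\quad(j\ge\ell/2).
\label{eq:fold}
\end{equation}
This is a bijection onto $\{1,\dots,\ell\}$ that at most doubles distances. The result is our assignment $\tilde p$.

\subsection{Path Routing and Performance Metrics}

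We route each edge along a shortest path that is monotone in every coordinate, so all paths stay in the cube. We use the metrics of Ref.~\cite{HB}. The footprint $F$ is the number of sites occupied by vertices or paths. The communication overhead $\mathrm{UB}$ is twice the total routed length, which here equals $2W$. The congestion $\mathrm{ParLB}$ is twice the largest number of paths through one site or lattice edge. The total cost is
\begin{equation}
J=w_FF+w_{\rm UB}\,\mathrm{UB}+w_{\rm Par}\,\mathrm{ParLB},
\end{equation}
with fixed positive weights, equal to $(1,0.02,0.5)$ in Ref.~\cite{HB}. A star denotes the minimum of a quantity over all assignments and routings in the unbounded lattice.

\section{Results and Analysis}
\label{sec:results}

\subsection{Approximation Guarantees}

\begin{theorem}
\label{thm:metric}
Fix $d\ge2$. Let $\rho$ be an $n$-point metric of negative type whose nonzero distances are at least $1$ and which satisfies Eq.~\eqref{eq:growth}. In expected polynomial time one can sample an injection $\tilde p$ into $\{1,\dots,\lceil n^{1/d}\rceil\}^d$ such that, with $\alpha$ as in Eq.~\eqref{eq:alpha},
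\[
\big(\E\|\tilde p(x)-\tilde p(y)\|_1^2\big)^{1/2}\le C\alpha\,\rho(x,y)\qquad\text{for all }x,y.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:match} and the folding give $\|\tilde p(x)-\tilde p(y)\|_1\le C\ell\|p(x)-p(y)\|_2+C\ell/R$. For $x\ne y$ we have $\rho(x,y)\ge1$, so by Lemma~\ref{lem:stretch} the root mean square is at most $C\sqrt{\lambda L}\,(\ell/R)\,\rho(x,y)$. Now use Eq.~\eqref{eq:res} and $\lambda L=O(\log n\log\log n)$. A run has at most $LT$ steps, each of polynomial cost.
\end{proof}

\begin{theorem}
\label{thm:main}
Fix $d\ge2$ and either routing geometry. For every graph with $n$ vertices, the pipeline runs in expected polynomial time and returns a layout in $\{1,\dots,\lceil n^{1/d}\rceil\}^d$ with
\[
\E W\le C\alpha W^*,\qquad
\E\,\mathrm{UB}\le C\alpha\,\mathrm{UB}^*,\qquad
F\le(1+Cn^{-1/d})F^*,\qquad
\E J\le\Big(C\alpha+\frac{w_{\rm Par}}{w_{\rm UB}}\Big)J^*.
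\]
The bound on $W$ also holds with arbitrary nonnegative edge weights.
\end{theorem}

\begin{proof}
Summing Theorem~\ref{thm:metric} over the edges and using Eq.~\eqref{eq:relax} gives the first bound. Edge weights change only the objective of the relaxation. The second bound follows from $\mathrm{UB}^*=2W^*$, and the third from $F\le\ell^d$ and $F^*\ge n$. Finally, $\mathrm{ParLB}\le2|E_T|\le\mathrm{UB}^*$ and $J^*\ge w_FF^*+w_{\rm UB}\mathrm{UB}^*$.
\end{proof}

By Markov's inequality, the best of $k$ independent layouts is within twice the bound on $W$, or on $J$, with probability at least $1-2^{-k}$. Theorem~\ref{thm:main} also shows that confining a layout to the smallest cube increases the optimal $W$ by a factor $O(\alpha)$. The bound recorded in Ref.~\cite{GS} for this factor is $O(\log n)$.

The exponent has a simple origin. The factor $\sqrt{\lambda L}$ comes from adding the scales in quadrature, and the factor $\ell/R$ is the price of making the current as small as $\eps$. Lemma~\ref{lem:signs} gives a current of order $(R/\ell)^d$. Heuristically, independent signs would give only the square root of this. The exponent would then be $\frac12+\frac1d$, with no gain in the plane.

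\subsection{Baseline Comparisons}

The default pipeline of Ref.~\cite{HB} uses the first $d$ nonconstant Laplacian eigenvectors as coordinates. At each candidate scale it then chooses an assignment of minimum total displacement. This objective does not involve the edges, which can be costly when many vertices receive the same coordinates.

\begin{proposition}
\label{prop:spectral}
Let $d\in\{2,3\}$, and let ties between minimum-displacement assignments be broken uniformly at random. There are toric codes for which, with probability $1-o(1)$, the spectral pipeline gives $W=\Omega(n^{1/(2d)})\,W^*$ and $J=\Omega(n^{1/(2d)})\,J^*$ at every scale in any given list of polynomial length.
\end{proposition}

The proof is in Appendix~\ref{app:spectral}. Table~\ref{tab:ratios} collects the ratios.

\begin{table}[h]
\centering
\caption{Worst-case ratio $W/W^*$. The first row is the lower bound of Proposition~\ref{prop:spectral}. The other rows are upper bounds that hold for every graph.}
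\label{tab:ratios}
\begin{tabular}{lcc}
\toprule
Method & 2D & 3D\\
\midrule
Spectral pipeline~\cite{HB}, random ties & $\Omega(n^{1/4})$ & $\Omega(n^{1/6})$\\
Hansen~\cite{Hansen} & $O(\log^2n)$ & $O(\log^2n)$\\
Rotter and Vygen~\cite{RV} & $O(\log n)$ & $O(\log n)$\\
Balanced diffusion (Theorem~\ref{thm:main}) & $\ O((\log n\log\log n)^{3/4})\ $ & $\ O((\log n\log\log n)^{2/3})\ $\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}
\label{sec:concl}

Any Tanner graph can be laid out in polynomial time with asymptotically minimal footprint and with a total cost within a sublogarithmic factor of the optimum. The gain comes from the continuous stage, which controls edge lengths and density together and leaves only a local matching to the discrete stage. This agrees with the empirical finding of Ref.~\cite{HB} that the choice of embedding has more effect than the choice of assignment algorithm.

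The improvement is asymptotic. The constants and the degree of the running time are large, and we have run no simulations. We make no claim about the benchmark codes of Ref.~\cite{HB} or about HAL's hardware score. Congestion is controlled only as a term of $J$, and we do not approximate $\mathrm{ParLB}^*$ itself. It remains open whether congestion can be approximated in the same layout, and whether the exponent $\frac12+\frac1{2d}$ can be lowered to the value $\frac12$ known on the line.

\appendix

\section{Fourier and Embedding Preliminaries}
\label{app:prelim}

\subsection{Filters}

All band limits are powers of two. For $N\ge1$, let $\Phi_N$ be the Fej\'er kernel on $\R/\Z$, with Fourier coefficients $(1-|k|/N)_+$, and let $K_N(z)=\prod_i(2\Phi_{2N}-\Phi_N)(z_i)$. Writing $|z_i|$ for the distance to the nearest integer, we have
\begin{equation}
|K_N(z)|\le C\prod_{i=1}^d\frac{N}{(1+N|z_i|)^2}.
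\label{eq:decay}
\end{equation}
For $N<1$, let $P_N$ replace a function by its mean. For $q\in\{1,\infty\}$ we use the inequalities of Bernstein and Jackson~\cite{DL}, applied one coordinate at a time:
\begin{equation}
\|\partial_ig\|_q\le2\pi N\|g\|_q\quad(g\in\cT_N),\qquad
\|g-P_Ng\|_q\le\frac CN\|\nabla g\|_q\quad(g\text{ smooth}).
\label{eq:BJ}
\end{equation}
Let $\Gamma_N$ be the grid of spacing $1/(16dN)$. By Bernstein's inequality, $\|g\|_\infty\le2\max_{\Gamma_N}|g|$ for $g\in\cT_N$.

Let $H_t=e^{t\Delta}$ be the heat semigroup. It commutes with the filters and does not increase $\|\cdot\|_1$, $\|\cdot\|_\infty$, or $\err_N$. If $f$ has no frequencies in $[-N,N]^d$, where $N\ge1/2$, then
\begin{equation}
\|H_tf\|_\infty\le2e^{-ctN^2}\|f\|_\infty .
\label{eq:damp}
\end{equation}
Indeed, $P_{N/2}H_tf=0$, so Jackson's inequality gives $\|H_tf\|_\infty\le CN^{-1}\|\nabla H_tf\|_\infty\le CN^{-1}t^{-1/2}\|f\|_\infty$. The norm therefore halves in time $C/N^2$, and we iterate.

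\subsection{Regular configurations}

If the configuration is $N$-regular, then
\begin{equation}
\mu(\text{any cube of side }1/N)\le CN^{-d}.
\label{eq:cube}
\end{equation}
To see this, let $g\in\cT_N$ be the product of Fej\'er kernels centered on the cube. It is nonnegative, has integral one, and is at least $cN^d$ on the cube. Moreover, $\int g\,d\mu=1+\ip{P_{4N}u}{g}\le2$. For $N=2$, Eq.~\eqref{eq:cube} holds trivially for every configuration.

Write $g^\sharp(z)=\max\{|g(z')|:\|z'-z\|_\infty\le1/N\}$. Equation~\eqref{eq:cube} implies
\begin{equation}
\int g^\sharp\,d\mu\le C\|g\|_1\qquad(g\in\cT_{16N}).
\label{eq:sample}
\end{equation}
This is because $g=K_{16N}*g$ gives $g^\sharp\le K_{16N}^\sharp*|g|$, and every translate of $K_{16N}^\sharp$ has $\mu$-integral at most $C$ by Eqs.~\eqref{eq:decay} and~\eqref{eq:cube}. In particular, $\|P_{8N}u\|_\infty\le C$.

\subsection{Signs and counterflow}

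\begin{proof}[Proof of Lemma~\ref{lem:signs}]
The Beck--Fiala theorem~\cite{BF} states that real vectors of $\ell_1$ norm at most $t$ can be given signs so that their sum has $\ell_\infty$ norm at most $2t$. The signs are found deterministically in polynomial time. To a cluster $S$ associate the vector with entries $\frac1n\sum_{x\in S}\psi(x)K_{32N}(z-p(x))$, indexed by $z\in\Gamma_{64N}$. By Eq.~\eqref{eq:decay} and Lemma~\ref{lem:clusters}(a), its $\ell_1$ norm is at most $C|S|N^d/n\le C(rN)^d/n$. The signed sum is the restriction of $P_{32N}\omega\in\cT_{64N}$ to $\Gamma_{64N}$, which controls its supremum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
For $v\in\cT_{2N}$, the function $vK_N(z-\cdot)$ lies in $\cT_{4N}$. Hence
\[
|P_N(vu)(z)|=|\ip{P_{4N}u}{vK_N(z-\cdot)}|\le3^d\tau\|v\|_\infty=\tfrac12\|v\|_\infty .
\]
The linear equation $v+P_N(vu)=P_Nf$ thus has a unique solution in $\cT_{2N}$, and $\|v\|_\infty\le2\|P_Nf\|_\infty$. Pairing the equation with $g\in\cT_N$ gives $\int vg\,d\mu=\ip fg$.
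\end{proof}

\section{Soft Clusters}
\label{app:clusters}

This appendix proves Lemma~\ref{lem:clusters}.

\subsection{Vectors at one scale}

We use Theorem~1 of Ref.~\cite{CNR}, specialized to counting measure and to metrics of negative type. It provides universal constants $\beta,q>0$ and $\kappa>1$ with the following property. For every $t>0$ there is a random nonempty set $Z\subset V_T$ such that, whenever $\rho(x,y)\ge t$,
\begin{equation}
\Pr\big[x\in Z\text{ and }\rho(y,Z)\ge b_t(y)\big]\ge q,\qquad
b_t(y)=\beta t\Big(1+\log\frac{|B(y,\kappa\beta t)|}{|B(y,\beta t)|}\Big)^{-1/2}.
\label{eq:CNR}
\end{equation}

We replace $b_t$ by the $1$-Lipschitz function $\bar b_t(x)=\min_y[b_t(y)+\rho(x,y)]\le b_t(x)$. If the minimizer $y$ has $\rho(x,y)\ge\beta t/2$, then $\bar b_t(x)\ge\beta t/2$. Otherwise $B(y,\beta t)\supset B(x,\beta t/2)$ and $B(y,\kappa\beta t)\subset B(x,(\kappa+1)\beta t)$. In both cases
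\[
\frac{t^2}{\bar b_t(x)^2}\le\frac4{\beta^2}\Big(1+\log\frac{|B(x,(\kappa+1)\beta t)|}{|B(x,\beta t/2)|}\Big).
\]
Let $t$ range over the powers of two in $[1,2\ell)$. The logarithms telescope, so
\begin{equation}
\sum_t t^2/\bar b_t(x)^2\le CL .
\label{eq:tele}
\end{equation}

Consider the random function $h(x)=\min\{\rho(x,Z),\bar b_t(x)\}/\bar b_t(x)\in[0,1]$. Its numerator and denominator are $1$-Lipschitz, so $|h(x)-h(y)|\le2\rho(x,y)/\bar b_t(x)$. By Eq.~\eqref{eq:CNR}, $\E(h(x)-h(y))^2\ge q$ whenever $\rho(x,y)\ge t$. Viewing $2^{d+1}q^{-1/2}h(x)$ as a vector in $L^2$, we conclude that there are vectors $\mathbf w^t_x\in\R^n$ with
\begin{equation}
\|\mathbf w^t_x-\mathbf w^t_y\|_2\le\frac{C\rho(x,y)}{\bar b_t(x)}\ \text{ for all }x,y,\qquad
\|\mathbf w^t_x-\mathbf w^t_y\|_2\ge2^{d+1}\ \text{ if }\rho(x,y)\ge t.
\label{eq:vectors}
\end{equation}
These conditions are linear in the Gram matrix, so such vectors can be found by semidefinite programming. Only the existence of $Z$ is needed.

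\subsection{One cluster system}

Fix $r$. For each $j\ge0$ with $2^jr<2\ell$, independently draw a standard Gaussian vector $\mathbf g_j$ and a uniform number $U_j\in[0,1]$. Set
\[
z_j(x)=\mathbf g_j\cdot\mathbf w_x^{2^jr}+U_j,\qquad
\gamma_j=\frac{2^{-j/2}}{32},\qquad
\phi(x)=\min\Big\{1,\ \min_j\frac{\operatorname{dist}(z_j(x),\Z)}{\gamma_j}\Big\}.
\]
Put $x$ and $y$ in the same cluster if $\lfloor z_j(x)\rfloor=\lfloor z_j(y)\rfloor$ for every $j$. Then split every cluster with more than $8(7r)^d$ vertices into singletons, and reset $\phi$ to zero on it. This ensures (a).

If $\rho(x,y)\ge2^jr$, then $z_j(x)-z_j(y)$ is Gaussian with standard deviation at least $2^{d+1}$, so the two floors agree with probability at most $2^{-(d+1)}$. The same holds independently for all smaller $j$. Group the vertices into dyadic annuli around $x$, with the last annulus unbounded. By Eq.~\eqref{eq:growth}, and by $n\le\ell^d$ for the last annulus, the expected size of the cluster of $x$ before splitting is at most
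\[
(7r)^d+\sum_{j\ge0}(7\cdot2^{j+1}r)^d\,2^{-(d+1)(j+1)}\le2(7r)^d .
\]
The cluster is therefore split with probability at most $1/4$. Since also $\sum_j2\gamma_j<1/4$, we have $\Pr[\phi(x)=1]\ge1/2$.

We claim that $D_\phi(x,y)\le\max_j|z_j(x)-z_j(y)|/\gamma_j$. Within a cluster this follows from the definition of $\phi$. Between clusters, an integer lies between $z_j(x)$ and $z_j(y)$ for some $j$, so $\phi(x)+\phi(y)\le|z_j(x)-z_j(y)|/\gamma_j$. Splitting and resetting cannot increase $D_\phi$. By Eq.~\eqref{eq:vectors},
\begin{equation}
r^2\,\E D_\phi(x,y)^2\le C\rho(x,y)^2\sum_j2^{-j}\frac{(2^jr)^2}{\bar b_{2^jr}(x)^2}.
\label{eq:Dphi}
\end{equation}
By Eq.~\eqref{eq:tele}, the sum of the right-hand side over $r$ is at most $CL\rho(x,y)^2$.

\subsection{Normalization}

Draw $n$ independent systems, and let $m(x)^2$ be the average of $\phi(x)^2$ over them. By Hoeffding's inequality, $m(x)\ge1/2$ for all $x$ with probability at least $1-ne^{-n/8}\ge1/2$. We redraw until this holds, which at most doubles expectations. Setting $\psi=\phi/m\in[0,2]$ gives (b). We have $D_\psi(x,y)\le2D_\phi(x,y)+4|m(x)-m(y)|$. By the triangle inequality, $|m(x)-m(y)|$ is at most the root mean square of $D_\phi(x,y)$ over the list. Thus $Q_r(x,y)$ is at most $36$ times the average of $D_\phi(x,y)^2$, and (c) follows from Eq.~\eqref{eq:Dphi}. \qed

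\section{Balanced Diffusion}
\label{app:phase}

This appendix proves Lemma~\ref{lem:phase}. Here the constants $C$ and $c$ do not depend on $C_0$ or on $c_0\le1$. We first choose $C_0$ large and $c_0$ small, and then take $n$ large. In particular, $\theta\le\eps^2$ and $|a_x|\le3$.

\subsection{One step follows the heat equation}

Consider a step from a configuration that is $N$-regular, or arbitrary if $N=2$. Primes denote values after the step, and expectations are conditional on the past. Set $h=\theta^2/(2dN^2)$ and $\zeta=P_{8N}(u'-H_hu)$. We claim that
\begin{align}
\|\zeta\|_\infty&\le C\theta\eps,\label{eq:z1}\\
\|\E\zeta\|_\infty+\err_N(\E\zeta)&\le C\theta^2\eps^2,\label{eq:z2}\\
|\hat\zeta(\xi)|&\le C\theta^2\qquad\text{for }\xi\in[-N,N]^d,\text{ if }N\ge4.\label{eq:z3}
\end{align}

Let $g\in\cT_{16N}$ and $\gamma=\|\nabla g\|_1/N\le C\|g\|_1$. A derivative of $g$ of order $k\in\{1,\dots,4\}$ has $L^1$ norm at most $CN^k\gamma$. We expand $g(p'(x))$ to second order, and expand $H_hg=g+h\Delta g$ with a remainder in $\cT_{16N}$ of $L^1$ norm at most $h^2\|\Delta^2g\|_1$. Bounding both remainders by Eq.~\eqref{eq:sample} gives
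\begin{equation}
\ip{u'-H_hu}{g}=I_1+I_2+O(\theta^3\gamma),
\label{eq:taylor}
\end{equation}
where
\[
I_1=\frac\theta N\Big(\ip\omega{\partial_ig}-\int v\,\partial_ig\,d\mu\Big),\qquad
I_2=\frac{\theta^2}{2N^2}\Big(\frac1n\sum_xa_x^2\,\partial_i^2g(p(x))-\frac1d\int\Delta g\,d\mu\Big).
\]

The bound $\|P_{32N}\omega\|_\infty\le\eps$ and Eqs.~\eqref{eq:v} and~\eqref{eq:sample} give $|I_1|\le C\theta\eps\gamma$. The random reversal of the signs gives $\E I_1=0$. If $N\ge4$ and $g\in\cT_N$, then $I_1=0$ by the choice of $v$.

Equation~\eqref{eq:sample} also gives $|I_2|\le C\theta^2\gamma$. To find the mean of $I_2$, we expand the square:
\[
\frac1n\sum_xa_x^2\,\partial_i^2g(p(x))
=\frac1n\sum_x\psi(x)^2\,\partial_i^2g(p(x))-2\ip\omega{v\,\partial_i^2g}+\int v^2\,\partial_i^2g\,d\mu .
\]
By Lemma~\ref{lem:clusters}(b), the first term has mean exactly $\frac1d\int\Delta g\,d\mu$. In the second term, $v\,\partial_i^2g\in\cT_{18N}\subset\cT_{32N}$, so its size is at most $2\eps\|v\|_\infty\|\partial_i^2g\|_1\le C\eps^2N^2\gamma$. The third term obeys the same bound by Eq.~\eqref{eq:sample}. Hence $|\E I_2|\le C\theta^2\eps^2\gamma$.

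Taking $g=K_{8N}(z-\cdot)$ in Eq.~\eqref{eq:taylor} gives Eq.~\eqref{eq:z1} and the bound on $\|\E\zeta\|_\infty$. Taking $g\in\cT_N$ with $\gamma\le1$ gives the bound on $\err_N(\E\zeta)$. Taking sines and cosines gives Eq.~\eqref{eq:z3}.

\subsection{Accumulated errors and the abort test}

Let $u_k$ be the value of $u$ after $k$ steps of the phase, and let $\zeta_k=P_{8N}(u_{k+1}-H_hu_k)$. Writing $\E_k$ for the expectation given the first $k$ steps, we have
\begin{equation}
P_{8N}u_k=H_{kh}P_{8N}u_0+A_k+M_k,
\label{eq:duhamel}
\end{equation}
where
\[
A_k=\sum_{j<k}H_{(k-1-j)h}\,\E_j\zeta_j,\qquad
M_k=\sum_{j<k}H_{(k-1-j)h}\,(\zeta_j-\E_j\zeta_j).
\]
A step has only $2dn$ equally likely outcomes, so the algorithm can compute $M_k$. It aborts as soon as one of the bounds
\begin{equation}
\max_{\Gamma_{16N}}|M_k|\le C_3\eps\sqrt{\lambda L}\quad(k\le T),\qquad
\max_{\xi\in[-N,N]^d}|\hat M_T(\xi)|\le C_3\theta\sqrt{\lambda L}\quad(\text{if }N\ge4)
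\label{eq:test}
\end{equation}
fails, where $C_3$ is a large constant independent of $C_0$ and $c_0$.

Suppose that Eqs.~\eqref{eq:z1}--\eqref{eq:z3} apply to the first $k$ steps and that the test has passed so far. Since $T\theta^2\eps^2=c_0^2/L$ and $\eps\sqrt{\lambda L}=c_0$,
\begin{equation}
\|A_k\|_\infty+\err_N(A_k)\le C/L,\qquad \|M_k\|_\infty\le Cc_0 .
\label{eq:AM}
\end{equation}
For $N\ge4$, applying $P_{4N}=P_{4N}P_{8N}$ to Eq.~\eqref{eq:duhamel} gives $\|P_{4N}u_k\|_\infty\le\tau/2+C/L+Cc_0\le\tau$. By induction, every step that is taken starts from an $N$-regular configuration, so Eqs.~\eqref{eq:z1}--\eqref{eq:z3} apply to all of them. For $N=2$ no regularity is needed.

To bound the probability of an abort, set $\zeta_j=0$ after one occurs. For fixed $k$ and $z$, $M_k(z)$ is a sum of at most $T$ martingale differences of size at most $C\theta\eps$. For $N\ge4$, the real and imaginary parts of $\hat M_T(\xi)$ are sums of $T$ martingale differences of size at most $C\theta^2$. Since $\theta\sqrt T=\sqrt\lambda$, Azuma's inequality shows that each single condition in Eq.~\eqref{eq:test} fails with probability at most $n^{-10}$ when $C_3$ is large. There are at most $CTN^d\le n^8$ conditions, so the phase aborts with probability at most $1/n$.

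\subsection{The density at the end of the steps}

Assume that there is no abort. Write $P_{8N}u_0=P_{N/4}u_0+f$. The function $f$ has no frequencies in $[-N/4,N/4]^d$, and $\|f\|_\infty\le C$ by Eq.~\eqref{eq:sample}. The elapsed time is $Th=\lambda/(2dN^2)$. For large $C_0$, Eq.~\eqref{eq:damp} gives $\|H_{Th}f\|_\infty\le Ce^{-c\lambda}\le C/L$. Since $\ip{H_{Th}f}{g}=\ip{H_{Th}f}{g-P_{N/8}g}$, Jackson's inequality also gives $\err_N(H_{Th}f)\le C/L$.

The low-frequency part $P_{N/4}u_0$ vanishes if $N=2$. If $N\ge4$, then $P_{N/4}$ maps test functions into $\cT_{N/2}$, so
\[
\|P_{N/4}u_0\|_\infty+\err_N(P_{N/4}u_0)\le C\err_{N/2}(u_0)\le C/L .
\]
A function with $\|\nabla g\|_1\le N$ has nonconstant Fourier coefficients of size at most $N$. For $N\ge4$, Eq.~\eqref{eq:test} therefore gives $\err_N(M_T)\le N(2N+1)^dC_3\theta\sqrt{\lambda L}\le1/L$.

Inserting these bounds and Eq.~\eqref{eq:AM} into Eq.~\eqref{eq:duhamel}, we obtain
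\begin{equation}
\|P_{8N}u_T\|_\infty\le Cc_0,\qquad
\err_N(u_T)\le
\begin{cases}C/L,&N\ge4,\\ Cc_0,&N=2.\end{cases}
\label{eq:end}
\end{equation}
For $N=2$, the second bound follows from the first by the Poincar\'e inequality $\|g-\int g\|_1\le C\|\nabla g\|_1$.

\subsection{Repair}

The repair consists of $\lceil\log_2L\rceil$ Newton steps. Consider an $N$-regular configuration for which $\eta=\err_N(u)$ is below a small constant. The functional $\nabla g\mapsto-\ip ug$, defined for $g\in\cT_N$, has norm $\eta/N$ with respect to $L^1$. By the Hahn--Banach theorem there is a vector field $X$ with $\|X\|_\infty\le\eta/N$ and
\[
\ip X{\nabla g}=-\ip ug\qquad(g\in\cT_N).
\]
The field $P_NX$ satisfies the same equations. A linear program that minimizes the largest value on $\Gamma_{2N}$ therefore finds a solution with components in $\cT_{2N}$ and supremum at most $C\eta/N$. Applying Lemma~\ref{lem:solve} to each component gives a field $\mathbf b$ with
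\[
\int\mathbf b\cdot\nabla g\,d\mu=-\ip ug\quad(g\in\cT_N),\qquad
\|\mathbf b\|_\infty\le C\eta/N\le1/N,\qquad\|\nabla\mathbf b\|_\infty\le C\eta .
\]
The Newton step is $p(x)\leftarrow p(x)+\mathbf b(p(x))$. It stretches distances by a factor at most $1+C\eta$.

For $g\in\cT_N$ with $\|\nabla g\|_1\le N$, the first-order change in $\ip ug$ cancels $\ip ug$ exactly. By Eq.~\eqref{eq:sample}, the second-order remainder is at most $C(\eta/N)^2N^2$. Thus $\err_N(u')\le C\eta^2\le\eta/2$. The mean value theorem and Eq.~\eqref{eq:sample}, applied to the derivatives of $K_{8N}(z-\cdot)$, give $\|P_{8N}(u'-u)\|_\infty\le C\eta$.

We start from Eq.~\eqref{eq:end}. The successive values of $\eta$ sum to at most $2\err_N(u_T)$. For small $c_0$, induction shows that $\|P_{8N}u\|_\infty\le Cc_0\le3^{-d}\tau$ throughout the repair, so the configuration stays $N$-regular and every Newton step is valid. At the end, $\err_N(u)\le1/L$ and $\|P_{8N}u\|_\infty\le\tau/2$, so the configuration is $2N$-balanced. The total stretch is at most $\exp(C\err_N(u_T))$, which Eq.~\eqref{eq:end} bounds as required. \qed

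\section{The Spectral Baseline on Toric Codes}
\label{app:spectral}

This appendix proves Proposition~\ref{prop:spectral}. Let $b$ be a large even number. The toric code on a $(3b/2)\times(b/2)$ lattice has as its Tanner graph the periodic $3b\times b$ square grid, so $n=3b^2$. Folding both cycles as in Eq.~\eqref{eq:fold} gives each of its $2n$ edges length at most $2$. Hence $W^*\le4n$ and $J^*=O(n)$.

The Laplacian eigenvalues are $4\sin^2(\pi j/(3b))+4\sin^2(\pi k/b)$. The four smallest nonzero ones have $j\in\{\pm1,\pm2\}$ and $k=0$, and all other nonzero ones are strictly larger. For $d\le3$, the spectral embedding is therefore constant on each of the $3b$ rings of length $b$. At any scale, permuting the vertices of a ring leaves the total displacement unchanged. The site-dependent perturbation used in Ref.~\cite{HB} does not break these ties. Conditional on the set of sites that each ring receives, the rings are thus placed by independent uniform bijections.

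Let $t=b^{1/d}/6\ge1$. Each site has at most $(3t)^d-1\le(b-1)/4$ other sites within Chebyshev distance $t$. An edge of a ring therefore has length at most $t$ with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$, at least half of the edges of the ring are longer than $t$. By Hoeffding's inequality, at least a quarter of the rings have this property, except with probability $e^{-3b/8}$. In that case $W\ge nt/8=\Omega(n^{1+1/(2d)})$, and $J\ge2w_{\rm UB}W$ for any router. A union bound over the scales completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BPT} S.~Bravyi, D.~Poulin, and B.~Terhal, Tradeoffs for reliable quantum information storage in 2D systems, Phys. Rev. Lett. \textbf{104}, 050503 (2010).
\bibitem{BB} S.~Bravyi \emph{et al.}, High-threshold and low-overhead fault-tolerant quantum memory, Nature \textbf{627}, 778 (2024).
\bibitem{HAL} M.~Mathews \emph{et al.}, npj Quantum Inf. \textbf{12}, 114 (2026).
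\bibitem{Mitten} A.~Bhardwaj \emph{et al.}, High-rate qLDPC processors, arXiv:2607.28795 (2026).
\bibitem{HB} Y.~He and T.~A. Brun, Constructively embedding quantum error-correcting codes, arXiv:2611.33389 (2026).
\bibitem{Hansen} M.~D. Hansen, Approximation algorithms for geometric embeddings in the plane with applications to parallel processing problems, in \emph{Proc. FOCS} (1989).
\bibitem{ENRS} G.~Even, J.~Naor, S.~Rao, and B.~Schieber, Divide-and-conquer approximation algorithms via spreading metrics, J. ACM \textbf{47}, 585 (2000).
\bibitem{CMM} M.~Charikar, K.~Makarychev, and Y.~Makarychev, A divide and conquer algorithm for $d$-dimensional arrangement, in \emph{Proc. SODA} (2007).
\bibitem{RV} D.~Rotter and J.~Vygen, $d$-dimensional arrangement revisited, Inf. Process. Lett. \textbf{113}, 498 (2013).
\bibitem{GS} A.~Gupta and A.~Sidiropoulos, Minimum $d$-dimensional arrangement with fixed points, arXiv:1307.6627 (2013).
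\bibitem{JQ} A.~Janfaza and M.~Qaempanah, Approximating static and offline dynamic minimum linear arrangement, arXiv:2612.36378 (2026).
\bibitem{CHKR} M.~Charikar, M.~T. Hajiaghayi, H.~Karloff, and S.~Rao, $\ell_2^2$ spreading metrics for vertex ordering problems, Algorithmica \textbf{56}, 577 (2010).
\bibitem{FL} U.~Feige and J.~R. Lee, An improved approximation ratio for the minimum linear arrangement problem, Inf. Process. Lett. \textbf{101}, 26 (2007).
\bibitem{CNR} A.~Chang, A.~Naor, and K.~Ren, Random zero sets with local growth guarantees, arXiv:2410.21931; extended abstract in \emph{Proc. STOC} (2025).
\bibitem{ARV} S.~Arora, S.~Rao, and U.~Vazirani, Expander flows, geometric embeddings and graph partitioning, J. ACM \textbf{56}, 5 (2009).
\bibitem{ChMM} E.~Chlamtac, K.~Makarychev, and Y.~Makarychev, How to play unique games using embeddings, in \emph{Proc. FOCS} (2006).
\bibitem{KLMN} R.~Krauthgamer, J.~R. Lee, M.~Mendel, and A.~Naor, Measured descent: a new embedding method for finite metrics, Geom. Funct. Anal. \textbf{15}, 839 (2005).
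\bibitem{Vempala} S.~Vempala, Random projection: a new approach to VLSI layout, in \emph{Proc. FOCS} (1998).
\bibitem{RPAV} H.~Ren, D.~Z. Pan, C.~J. Alpert, and P.~Villarrubia, Diffusion-based placement migration, in \emph{Proc. DAC} (2005).
\bibitem{BF} J.~Beck and T.~Fiala, ``Integer-making'' theorems, Discrete Appl. Math. \textbf{3}, 1 (1981).
\bibitem{Bansal} N.~Bansal, Constructive algorithms for discrepancy minimization, in \emph{Proc. FOCS} (2010).
\bibitem{LM} S.~Lovett and R.~Meka, Constructive discrepancy minimization by walking on the edges, SIAM J. Comput. \textbf{44}, 1573 (2015).
\bibitem{Moser} J.~Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. \textbf{120}, 286 (1965).
\bibitem{BRV} A.~Bondarenko, D.~Radchenko, and M.~Viazovska, Optimal asymptotic bounds for spherical designs, Ann. of Math. \textbf{178}, 443 (2013).
\bibitem{Lacz} M.~Laczkovich, Uniformly spread discrete sets in $\mathbb R^d$, J. London Math. Soc. \textbf{46}, 39 (1992).
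\bibitem{DL} R.~A. DeVore and G.~G. Lorentz, \emph{Constructive Approximation} (Springer, 1993).
\end{thebibliography}

\end{document}
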